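\documentclass[12pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage{float}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{An asymptotic proof of Seymour's conjecture for all powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $\eps>0$ there is a constant $C$, independent
of $k$, such that every graph with $n\ge Ck$ vertices and minimum degree
at least $\bigl(1-\frac{1-\eps}{k+1}\bigr)n$ contains the $k$th power of
a Hamilton cycle. This establishes Seymour's conjecture (1974)
asymptotically, even when $k$ is linear in $n$. More generally, when
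$\Delta$ and $n/\Delta$ are large, every $n$-vertex graph of maximum
degree at most $\Delta$ has a cyclic ordering in which any
$(1-o(1))(d+1)n/\Delta$ consecutive vertices induce a $d$-degenerate
subgraph. The case $d=1$ is a cyclic form of equitable tree-coloring.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite, with no loops or parallel edges.
A graph is \emph{$d$-degenerate} if its vertices can be listed so that
each has at most $d$ neighbors before it. Thus the $0$-degenerate graphs
are the edgeless graphs, and the $1$-degenerate graphs are the forests.
For a real number $m>0$, a cyclic ordering of $V(G)$ is an
\emph{$(m,d)$-ordering} if every set of at most $m$ consecutive vertices
induces a $d$-degenerate subgraph.

Hajnal and Szemer\'edi~\cite{HS} proved that a graph with
$\Delta(G)\le r-1$ has a partition into $r$ independent sets that is
\emph{equitable}, meaning that no class exceeds another by more than one
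vertex. Niu and Zhang~\cite{NZ} recently obtained an equitable partition
into $r$ induced forests whenever $\Delta(G)\le2r-1$. An
$(m,d)$-ordering is a much stronger structure than such a partition.
It can be cut into intervals of any lengths up to $m$, starting
anywhere, and all the classes remain $d$-degenerate as the cuts slide
around the cycle.

For $d=0$, Seymour~\cite{Seymour} conjectured that the
Hajnal--Szemer\'edi bound already gives such an ordering. His conjecture
is usually stated for the complement. The \emph{$k$th power} of a cycle
is obtained by joining all pairs of vertices at distance at most $k$.

\begin{conjecture}\label{conj:Seymour}
Every graph $H$ on $n\ge3$ vertices with
$\delta(H)\ge\bigl(1-\frac1{k+1}\bigr)n$ contains the $k$th power of a
Hamilton cycle.
\end{conjecture}

\noindent Equivalently, every $n$-vertex graph $G$ with
$(k+1)(\Delta(G)+1)\le n$ should have a $(k+1,0)$-ordering. The
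conjecture is known when $k$ is fixed and $n$ is sufficiently large.
We prove it asymptotically with $k$ allowed to be as large as a constant
multiple of $n$.

\begin{theorem}\label{thm:seymour}
For every $\eps>0$ there is a constant $C$ such that the following holds
for all positive integers $k$ and $n\ge Ck$. Every $n$-vertex graph $H$
with
\[
\delta(H)\ge\Bigl(1-\frac{1-\eps}{k+1}\Bigr)n
\]
contains the $k$th power of a Hamilton cycle.
\end{theorem}

The error term here is $\eps n/(k+1)$, so it stays small compared with
the number of permitted non-neighbors however large $k$ is. For large
$k$, Theorem~\ref{thm:seymour} is the case $d=0$ of our main result.

\begin{theorem}\label{thm:main}
For every integer $d\ge0$ and every $\eps\in(0,1)$ there is a constant
$C$ such that the following holds for all real $\Delta\ge C$. Every graph
$G$ with $n\ge C\Delta$ vertices and $\Delta(G)\le\Delta$ has an
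$(m,d)$-ordering with
\[
m=(1-\eps)\frac{(d+1)n}{\Delta}.
\]
\end{theorem}

In particular, there is an ordering in which any $(2-o(1))n/\Delta$
consecutive vertices induce a forest. When the maximum degree is fixed,
we obtain an explicit error term.

\begin{theorem}\label{thm:fixed}
Let $d\ge0$ and $\Delta\ge1$ be integers, and put $x=\Delta/(d+1)$.
If $n$ is sufficiently large, then every $n$-vertex graph $G$ with
$\Delta(G)\le\Delta$ has an $(m,d)$-ordering with
$m=n/(x+3\sqrt x+6)$.
\end{theorem}

\noindent The leading terms in all three theorems are best possible.
Suppose $G$ contains $K_{\Delta+1}$ and has an $(m,d)$-ordering, where
$m<n$ is an integer. Each vertex of the clique lies in $m$ of the $n$
intervals of length $m$, and each interval contains at most $d+1$
vertices of the clique. Hence $m\le(d+1)n/(\Delta+1)$.

We do not remove the error terms. Thus Conjecture~\ref{conj:Seymour}
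remains open in its exact form, and our results do not imply the exact
theorems of~\cite{HS,NZ}. For $d\ge1$, we also leave open the range in
which $n/\Delta$ is bounded.

\subsection*{Related work}

The case $k=1$ of Conjecture~\ref{conj:Seymour} is Dirac's theorem, and
the case $k=2$ is a conjecture of P\'osa. Fan and Kierstead~\cite{FK}
proved that minimum degree $(2n-1)/3$ forces the square of a Hamilton
path. Ch\^au, DeBiasio, and Kierstead~\cite{CDK} proved P\'osa's
conjecture for $n\ge2\cdot10^8$. For each fixed $k$, Koml\'os,
S\'ark\"ozy, and Szemer\'edi obtained first an approximate
result~\cite{KSSapprox} and then the following exact one.

\begin{theorem}[\cite{KSS}]\label{thm:KSS}
For every positive integer $k$ there is an $n_0(k)$ such that every graph
with $n\ge n_0(k)$ vertices and minimum degree at least $kn/(k+1)$
contains the $k$th power of a Hamilton cycle.
\end{theorem}

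\noindent Their proof uses the regularity lemma, so it applies only when
$k$ is extremely small compared with $n$. We use Theorem~\ref{thm:KSS}
only for the bounded values of $k$ in Theorem~\ref{thm:seymour}.

When $k$ grows with $n$, the best earlier bounds known to us come from
graph packing. Sauer and Spencer~\cite{SS} proved that two $n$-vertex
graphs with maximum degrees $\Delta_1$ and $\Delta_2$ pack if
$2\Delta_1\Delta_2<n$. Kaul, Kostochka, and Yu~\cite{KKY} showed that
$(\Delta_1+1)(\Delta_2+1)\le0.6n+1$ suffices when
$\Delta_1,\Delta_2\ge300$. The $k$th power of a cycle is $2k$-regular,
so these results allow each vertex of $H$ about $0.25n/k$ and $0.3n/k$
non-neighbors, respectively. Even the Bollob\'as--Eldridge--Catlin bound
$(\Delta_1+1)(\Delta_2+1)\le n+1$, see~\cite{KKY}, would allow only about
$0.5n/k$. Theorem~\ref{thm:seymour} allows the optimal number
$(1-o(1))n/(k+1)$.

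For equitable partitions, short proofs of the Hajnal--Szemer\'edi theorem
were found by Kierstead and Kostochka~\cite{KK} and by
DeBiasio~\cite{DeB}. The theorem of Niu and Zhang confirmed a conjecture
of Wu, Zhang, and Li~\cite{WZL}, which was also proved by Gao and
Shan~\cite{GS}. Gao, Lo, and Shan~\cite{GLS} considered equitable
partitions into forests and into $d$-degenerate subgraphs. Passing from
a partition to a cyclic ordering is also a familiar problem for
matroids; see van den Heuvel and Thomass\'e~\cite{vdHT}.

Several ingredients of our proof are standard. Repeated random halving
with the local lemma is due to Alon~\cite{Alon}. The recoloring rule in
Section~\ref{sec:color} comes from Lov\'asz's decomposition
theorem~\cite{Lovasz}. The random ordering of each class is the one used
in the probabilistic proof of the Caro--Wei bound; see~\cite{AS}.
The main new step is the division of the color classes into cells in
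Section~\ref{sec:cells}. It takes the place of the connecting and
absorbing arguments used for fixed $k$.

\vspace{2mm}\noindent\textbf{Organization:}
Section~\ref{sec:split} reduces the problem to a cyclic sequence of parts
with bounded degrees. In Section~\ref{sec:color} we color each part by a
local rule that treats all colors alike. Section~\ref{sec:cells} uses
this symmetry to divide the color classes into large cells.
In Section~\ref{sec:final} we list the cells in order and deduce the
three theorems.

\vspace{2mm}\noindent\textbf{Notations:}
The minimum and maximum degrees of $G$ are $\delta(G)$ and $\Delta(G)$.
The number of neighbors of $v$ in a set $S$ is $d_S(v)$, and $e(S,T)$
counts the edges joining two disjoint sets $S$ and $T$. We put $D=d+1$
throughout. We use two standard tools from~\cite{AS}. First, a sum of at
most $\Lambda$ independent uniform signs has absolute value greater than
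$a$ with probability at most $2\exp(-a^2/(2\Lambda))$. Second, suppose
that each of finitely many events has probability at most $p$ and is
mutually independent of all but at most $f$ of the others. If
$\mathrm ep(f+1)\le1$, then the \emph{local lemma} says that with
positive probability none of them occurs.

\section{Splitting into parts of bounded degree}\label{sec:split}

A \emph{cyclic partition} of $G$ is a partition $V_1,\dots,V_t$ of
$V(G)$, where $t\ge1$ and indices are read modulo $t$. It has
\emph{width $\Lambda$} if, for every $i$, each vertex of $V_i$ has at
most $\Lambda$ neighbors in each of $V_{i-1}$, $V_i$, and $V_{i+1}$.
Edges between other pairs of parts are unrestricted.

\begin{lemma}\label{lem:halve}
There is an absolute constant $\Lambda_*$ with the following property.
If a cyclic partition has width $\Lambda\ge\Lambda_*$, then each part can
be split into two halves, with sizes differing by at most one, so that
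the halves form a cyclic partition of width $\Lambda/2+\Lambda^{2/3}$.
\end{lemma}

\begin{proof}
Fix $i$ and group the vertices of $V_i$ into pairs, with at most one
vertex left over. Independently for each pair, put a uniformly chosen
vertex in $V_i'$ and the other in $V_i''$. Assign the leftover vertex
independently at random.

For $v\in V_{i-1}\cup V_i\cup V_{i+1}$, let $B_v$ be the event that $v$
has more than $\Lambda/2+\Lambda^{2/3}$ neighbors in one of the two
halves. The difference $d_{V_i'}(v)-d_{V_i''}(v)$ is a sum of at most
$\Lambda$ independent uniform signs, and $B_v$ implies that its absolute
value exceeds $2\Lambda^{2/3}$. Hence
$\Pr(B_v)\le2\exp(-2\Lambda^{1/3})$.

The event $B_v$ depends on at most $\Lambda$ of the random choices.
A vertex of $V_i$ has at most $3\Lambda$ neighbors in
$V_{i-1}\cup V_i\cup V_{i+1}$, so each choice affects at most $6\Lambda$
events. Thus $B_v$ is mutually independent of all but at most
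$6\Lambda^2$ of the others. For large $\Lambda$, the local lemma gives a
split for which no $B_v$ occurs.

Do this for every $i$, and list the halves as
$V_1',V_1'',\dots,V_t',V_t''$. Consecutive halves lie in equal or
consecutive parts of the original partition, so the new partition has
the stated width.
\end{proof}

\begin{lemma}\label{lem:split}
Let $G$ have $n$ vertices and $\Delta(G)\le\Delta$. Let $h\ge0$ be an
integer such that $y=\Delta/2^h\ge\Lambda_*$. Then $G$ has a cyclic
partition of width $(y^{1/3}+3)^3$ in which every part has size
$\lfloor n/2^h\rfloor$ or $\lceil n/2^h\rceil$.
\end{lemma}

\begin{proof}
Put $\Lambda_0=\Delta$ and $\Lambda_{i+1}=\Lambda_i/2+\Lambda_i^{2/3}$.
Then $\Lambda_i\ge\Delta/2^i\ge\Lambda_*$ for $i\le h$. Starting from the
partition with one part, we apply Lemma~\ref{lem:halve} $h$ times and
obtain a cyclic partition of width $\Lambda_h$ with the required sizes.

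Since $(z+2/3)^3\ge z^3+2z^2$ for $z\ge0$, we have
$\Lambda_{i+1}^{1/3}\le2^{-1/3}(\Lambda_i^{1/3}+2/3)$. Also,
$2^{-1/3}(3+2/3)<3$. Induction therefore gives
$\Lambda_i^{1/3}\le(\Delta/2^i)^{1/3}+3$ for every $i$.
\end{proof}

Lemma~\ref{lem:split} will let us deduce our results from the following
theorem. It is essential that $w_0$ does not depend on the number of
parts.

\begin{theorem}\label{thm:bounded}
Let $d\ge0$, $\Lambda\ge1$, and $K\ge2$ be integers, let $\eta\in(0,1)$,
and put
\begin{equation}\label{eq:r}
r=\lceil\Lambda/D\rceil+K-1.
\end{equation}
There is a number $w_0=w_0(d,\Lambda,K,\eta)$ such that the following
holds for every $w\ge w_0$. If $G$ has a cyclic partition of width
$\Lambda$ in which every part has size between $w$ and $2w$, then $G$
has an $(m,d)$-ordering with
\[
m=(1-\eta)\,\frac{K-1}{K+1}\cdot\frac wr.
\]
\end{theorem}

Until the proof of Theorem~\ref{thm:bounded} is complete, we fix these
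parameters, the graph $G$, and the cyclic partition $V_1,\dots,V_t$. Put
\begin{equation}\label{eq:s}
s=\frac{w}{(K+1)r},\qquad T=\Lambda(K+1).
\end{equation}
Thus $m=(1-\eta)(K-1)s$. By~\eqref{eq:r},
\begin{equation}\label{eq:rbounds}
r\ge K,\qquad Dr>\Lambda,\qquad r-(K-1)\ge\Lambda/D.
\end{equation}

\section{A symmetric coloring of each part}\label{sec:color}

Give each vertex $v$ a uniformly random ordering $\sigma_v$ of the colors
$1,\dots,r$. Give it also the \emph{labels}
\[
\lambda_0(v),\dots,\lambda_d(v),\qquad \xi_1(v),\dots,\xi_K(v),
\]
each uniform on $[0,1]$. All these random variables are independent.
We ignore the event of probability zero that two labels coincide.

We color each graph $G[V_i]$ separately, and in describing this coloring
we count only neighbors in $V_i$. Since $\Delta(G[V_i])\le\Lambda$, we
can fix in advance a \emph{turn} in $\{1,\dots,\Lambda+1\}$ for each
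vertex so that adjacent vertices have different turns. Initially, every
vertex $v$ takes the first color in $\sigma_v$.

In a \emph{sweep}, the vertices are examined in increasing order of their
turns. If $v$ has more than $d$ neighbors of its own color when it is
examined, then it \emph{moves} to the first color in $\sigma_v$ that
appears on at most $d$ of its neighbors. Such a color exists because
$Dr>\Lambda$. Vertices with the same turn are nonadjacent, so they may be
examined simultaneously.

Every move decreases the number of monochromatic edges. Hence the total
number of moves in $V_i$, over all sweeps, is at most
$|E(G[V_i])|\le\Lambda w$. We may therefore fix a number
$T_i\in\{1,\dots,T\}$ such that the expected number of moves in sweep
$T_i$ is at most
\begin{equation}\label{eq:moves}
\Lambda w/T=rs.
\end{equation}
The number $T_i$ is not random. We stop after sweep $T_i$. A vertex is
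\emph{late} if it moved during this last sweep, and \emph{settled}
otherwise.

List the color classes of $V_1$ in the order of their colors, then those
of $V_2$, and so on. Denote the resulting classes by $I_1,\dots,I_{tr}$,
with indices read modulo $tr$.

\begin{lemma}\label{lem:color}
The coloring has the following properties.
\begin{enumerate}
\item Applying a fixed permutation to the colors of one part does not
change the joint distribution of the coloring, the set of late vertices,
and the labels.
\item For every $c$, we have $\E|I_c|\ge(K+1)s$, and the expected number
of late vertices in $I_c$ is at most $s$.
\item A settled vertex has at most $d$ settled neighbors in its class.
A late vertex has at most $d$ neighbors in its class that are settled or
have an earlier turn.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply a permutation of the colors to every $\sigma_v$ with $v\in V_i$.
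This preserves the distribution of the random variables. The same
vertices move at the same times, and the final coloring of $V_i$ is
changed by the given permutation. This proves the first statement.

It follows that the $r$ classes of $V_i$ have the same expected size and
the same expected number of late vertices. Since $|V_i|\ge w=(K+1)rs$,
the second statement follows from~\eqref{eq:moves}.

Immediately after a vertex $v$ is examined in the last sweep, it has its
final color and at most $d$ neighbors of that color. At this moment all
settled vertices, and all vertices with earlier turns, also have their
final colors. This proves the third statement.
\end{proof}

Define a linear order $\prec$ on each class as follows. The settled
vertices come first, in increasing order of $\lambda_0$. The late
vertices follow in increasing order of their turns, with ties broken
arbitrarily.

Let $v$ be settled, and let $u_1,\dots,u_g$ be its settled neighbors in
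its class. By Lemma~\ref{lem:color}, $g\le d$. Define $b(v)$ to be the
number of terms smaller than $\lambda_0(v)$ in the list
\begin{equation}\label{eq:b}
\lambda_0(u_1),\dots,\lambda_0(u_g),\ \lambda_1(v),\dots,\lambda_{d-g}(v).
\end{equation}

\begin{lemma}\label{lem:rank}
Every vertex has at most $d$ neighbors in its class that precede it in
$\prec$, and a settled vertex $v$ has at most $b(v)$. Moreover,
conditional on all the orderings $\sigma_u$ and on the labels of all
vertices outside $I_c$, the number $b(v)$ is uniform on $\{0,\dots,d\}$
for every settled $v\in I_c$.
\end{lemma}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:color} and the definition
of $b(v)$. The orderings $\sigma_u$ determine the coloring and the late
vertices. Under the stated conditioning, $\lambda_0(v)$ and the $d$ terms
of~\eqref{eq:b} are independent and uniform on $[0,1]$. Hence the rank of
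$\lambda_0(v)$ among these $d+1$ numbers is uniform.
\end{proof}

\section{Dividing the classes into cells}\label{sec:cells}

The final ordering will list the classes $I_1,I_2,\dots$ one after
another. If a vertex of $I_c$ has too many neighbors near the end of
$I_{c-1}$, it must be placed near the end of $I_c$. We record approximate
positions by dividing each class $I_c$ into \emph{cells}
$I_{c,0},\dots,I_{c,K}$. We shall see that each cell of $I_{c-1}$ forces,
in expectation, at most its own number of vertices into the next lower
cell of $I_c$. The drop by one cell ensures that these constraints
extend through fewer than $K$ classes. In particular, they do not run
all the way around the cycle.

Write $I_{c,\ge j}=I_{c,j}\cup\dots\cup I_{c,K}$, with
$I_{c,\ge K+1}=\varnothing$. The construction uses numbers
$p_{c,j}\in[0,1]$, which are not random and will be chosen in
Lemma~\ref{lem:expect}. For $j=K,K-1,\dots,1$ in this order, we define
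the sets $F_{c,j}$ and $I_{c,j}$ for all $c$ at once. Let $F_{c,K}$ be
the set of late vertices in $I_c$. For $j<K$, put
\begin{equation}\label{eq:F}
F_{c,j}=\bigl\{v\in I_c\setminus I_{c,\ge j+1}:
d_{I_{c-1,\ge j+1}}(v)\ge D-b(v)\bigr\}.
\end{equation}
For $1\le j\le K$, put
\begin{equation}\label{eq:cell}
I_{c,j}=F_{c,j}\cup
\bigl\{v\in I_c\setminus I_{c,\ge j+1}:\xi_j(v)\le p_{c,j}\bigr\}.
\end{equation}
All late vertices of $I_c$ belong to $I_{c,K}$, so $b(v)$ is defined for
every vertex considered in~\eqref{eq:F}. Finally, let
$I_{c,0}=I_c\setminus I_{c,\ge1}$.

\begin{lemma}\label{lem:cells}
For every $c$, the following statements hold.
\begin{enumerate}
\item If $0\le j\le K-1$ and $v\in I_c\setminus I_{c,\ge j+1}$, then $v$
is settled and
\begin{equation}\label{eq:room}
d_{I_{c-1,\ge j+2}}(v)\le d-b(v).
\end{equation}
\item If $1\le j\le K$, then the cells $I_{c,j},\dots,I_{c,K}$ are
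determined by the sets $I_c,I_{c-1},\dots,I_{c-(K-j)}$, the late vertices
in these sets, and the labels of the vertices in these sets.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first statement, $v\notin I_{c,K}$, so $v$ is settled. If $j=K-1$,
the left side of~\eqref{eq:room} is zero. Otherwise
$v\in I_c\setminus I_{c,\ge j+2}$ and $v\notin F_{c,j+1}$,
so~\eqref{eq:room} follows from~\eqref{eq:F}.

The second statement follows from~\eqref{eq:F} and~\eqref{eq:cell} by
downward induction on $j$. Here we use that $b(v)$ is determined by the
class of $v$, its late vertices, and its labels.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:expect}
The numbers $p_{c,j}$ can be chosen so that $\E|I_{c,j}|=s$ for all $c$
and all $1\le j\le K$. With this choice, $\E|I_{c,0}|\ge s$ for all $c$.
\end{lemma}

\begin{proof}
We choose the numbers by downward induction on $j$. Fix $j\ge1$, and
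suppose that all cells with second index greater than $j$ have been
defined and have expected size $s$.

\medskip
\noindent\textbf{Claim.} For every $c$, we have $\E|F_{c,j}|\le s$.

\smallskip
\noindent\emph{Proof of the claim.}
For $j=K$, this is part of Lemma~\ref{lem:color}. Suppose $j<K$, and put
\[
X=I_{c-1,j+1},\qquad Y=I_{c-1,\ge j+2}.
\]
By Lemma~\ref{lem:cells}, the sets $X$ and $Y$ are determined by the
$K-1$ classes
\begin{equation}\label{eq:past}
I_{c-1},\dots,I_{c-K+1},
\end{equation}
together with their late vertices and labels. Since $K-1<r$, the class
$I_c$ is not among them.

Condition on all the orderings $\sigma_u$ and on the labels of the
vertices outside $I_c$. This determines $I_c$, its settled vertices, and
the sets $X$ and $Y$. If $v\in F_{c,j}$, then $v$ is settled,
and~\eqref{eq:F} and~\eqref{eq:room} give
\[
d_Y(v)<D-b(v)\le d_Y(v)+d_X(v).
\]
At most $d_X(v)$ values of $b(v)$ satisfy these inequalities. By
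Lemma~\ref{lem:rank}, a vertex $v\in I_c$ therefore belongs to $F_{c,j}$
with conditional probability at most $d_X(v)/D$. Summing over $v$ and
removing the conditioning, we obtain
\begin{equation}\label{eq:forced}
\E|F_{c,j}|\le\frac1D\,\E\,e(X,I_c).
\end{equation}

Let $V_i$ be the part whose classes include $I_c$. Let $J$ be the set of
indices of those classes of $V_i$ that do not occur in~\eqref{eq:past}.
Then $c\in J$, and $|J|\ge r-(K-1)\ge\Lambda/D$ by~\eqref{eq:rbounds}.
For $c'\in J$, exchanging the colors of $I_c$ and $I_{c'}$ leaves the
classes in~\eqref{eq:past} unchanged, and hence leaves $X$ unchanged.
By Lemma~\ref{lem:color}, this exchange preserves the distribution. Thus
\[
\E\,e(X,I_{c'})=\E\,e(X,I_c)\qquad(c'\in J).
\]
Since $X\subseteq V_{i-1}\cup V_i$, every vertex of $X$ has at most
$\Lambda$ neighbors in $V_i$. Also, $\E|X|=s$ by the induction
hypothesis. Consequently,
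\[
\frac\Lambda D\,\E\,e(X,I_c)\le\sum_{c'\in J}\E\,e(X,I_{c'})
\le\Lambda\,\E|X|=\Lambda s.
\]
Together with~\eqref{eq:forced}, this proves the claim.

\medskip
By~\eqref{eq:cell}, $\E|I_{c,j}|$ is a continuous function of $p_{c,j}$.
At $p_{c,j}=0$ it equals $\E|F_{c,j}|\le s$. At $p_{c,j}=1$ it equals
\[
\E|I_c|-\E|I_{c,\ge j+1}|\ge(K+1)s-(K-j)s\ge s,
\]
where we use Lemma~\ref{lem:color}. Hence some value of $p_{c,j}$ gives
$\E|I_{c,j}|=s$. This choice does not affect any other cell with second
index at least $j$, so it can be made for all $c$. This completes the
induction. Finally, $\E|I_{c,0}|=\E|I_c|-Ks\ge s$.
\end{proof}

Fix the numbers $p_{c,j}$ given by Lemma~\ref{lem:expect}. Put
\begin{equation}\label{eq:w0}
R=T(\Lambda+1)+K,\qquad B=(2\Lambda+1)^{2R},\qquad
w_0=\frac{18B(K+1)^3r^3}{\eta^2}.
\end{equation}

\begin{lemma}\label{lem:large}
If $w\ge w_0$, then with positive probability every cell has at least
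$(1-\eta)s$ vertices.
\end{lemma}

\begin{proof}
Fix $i$, and put $G_i=G[V_{i-1}\cup V_i]$. This graph has maximum degree
at most $2\Lambda$. Let $I_c$ be a class of $V_i$. By
Lemma~\ref{lem:cells}, the construction of its cells involves only the
classes $I_c,\dots,I_{c-K+1}$. Since $K\le r$, these all lie in
$V_{i-1}\cup V_i$.

Each part is colored in at most $T(\Lambda+1)$ rounds, one for each turn
of each sweep. In each round a vertex consults only its neighbors in its
own part. Hence the final color of a vertex, and whether it is late,
depend only on the random variables at vertices within distance
$T(\Lambda+1)$ in that part. Each application of~\eqref{eq:F} increases
this distance by at most one, and this also covers the computation of
$b(v)$. Thus, for $v\in V_i$ and $0\le j\le K$, the event $v\in I_{c,j}$
is determined by the random variables at vertices within distance $R$ of
$v$ in $G_i$.

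It follows that $|I_{c,j}|$ is a sum of at most $2w$ indicator variables,
one for each vertex of $V_i$. Two of them are independent if their
vertices are at distance greater than $2R$ in $G_i$. At most $B$ vertices
lie within distance $2R$ of a given vertex, so the variance of
$|I_{c,j}|$ is at most $2wB$. By Lemma~\ref{lem:expect} and Chebyshev's
inequality,
\[
\Pr\bigl(|I_{c,j}|<(1-\eta)s\bigr)\le\frac{2wB}{\eta^2s^2}
=\frac{2B(K+1)^2r^2}{\eta^2w}.
\]

Let $A_i$ be the event that one of the $(K+1)r$ cells of $V_i$ has fewer
than $(1-\eta)s$ vertices. By~\eqref{eq:w0}, $\Pr(A_i)\le1/9$. The event
$A_i$ is determined by the random variables at $V_{i-1}\cup V_i$, so it
is mutually independent of all the other events except $A_{i-1}$ and
$A_{i+1}$. Since $3\mathrm e/9<1$, the local lemma completes the proof.
\end{proof}

\section{The final ordering}\label{sec:final}

Fix an outcome in which every cell has at least $(1-\eta)s$ vertices.
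Arrange the cells cyclically in the order
\[
I_{1,0},I_{1,1},\dots,I_{1,K},\ I_{2,0},I_{2,1},\dots,I_{2,K},\ \dots,\
I_{tr,0},\dots,I_{tr,K},
\]
and list the vertices of each cell in any order.
Figure~\ref{fig:window} shows an interval of the resulting ordering.

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,font=\small]
  \foreach \j in {0,...,5}{
    \draw (\j,0) rectangle (\j+1,.7);
    \node at (\j+.5,.35) {$\j$};
    \draw (\j+6.2,0) rectangle (\j+7.2,.7);
    \node at (\j+6.7,.35) {$\j$};
  }
  \node at (3,1.05) {$I_{c-1}$};
  \node at (9.2,1.05) {$I_c$};
  \draw[thick,|-|] (3.7,-.35)--node[below] {$W$} (7.5,-.35);
\end{tikzpicture}
\caption{Two consecutive classes when $K=5$. The numbered boxes are
their cells. An interval $W$ of at most $m$ vertices that meets $I_{c,j}$
can meet $I_{c-1}$ only in cells numbered at least $j+2$.}
\label{fig:window}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
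Let $W$ be an interval of at most $m=(1-\eta)(K-1)s$ vertices in this
ordering. Every class has more than $m$ vertices. Thus $W$ either lies in
one class, or consists of a final segment of some $I_{c-1}$ followed by
an initial segment of $I_c$. In the first case, $G[W]$ is $d$-degenerate
by Lemma~\ref{lem:rank}.

In the second case, list the vertices of $W\cap I_{c-1}$ according to
$\prec$, and then the vertices of $W\cap I_c$ according to $\prec$.
We show that every vertex has at most $d$ earlier neighbors in this list.
For the vertices of $W\cap I_{c-1}$, this follows from
Lemma~\ref{lem:rank}.

Let $v\in W\cap I_{c,j}$. If $u\in W\cap I_{c-1,j'}$, then $(K-j')+j$
whole cells lie between $u$ and $v$, and all of them are contained in
$W$. Any $K-1$ cells together have at least $m$ vertices, and $W$ also
contains $u$ and $v$. Hence $(K-j')+j\le K-2$, that is, $j'\ge j+2$.
Since $W\cap I_{c-1}$ is nonempty, it follows that $j\le K-2$ and
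\[
W\cap I_{c-1}\subseteq I_{c-1,\ge j+2}.
\]
By Lemma~\ref{lem:cells}, $v$ is settled and has at most $d-b(v)$
neighbors in $W\cap I_{c-1}$. By Lemma~\ref{lem:rank}, at most $b(v)$ of
its neighbors in $I_c$ precede it in $\prec$. Thus $v$ has at most $d$
earlier neighbors in the list, and $G[W]$ is $d$-degenerate.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\eps/4$, and choose $K\ge2$ with $(K-1)/(K+1)\ge1-\eta$.
Next choose $A\ge\max\{\Lambda_*,1\}$ so large that
\begin{equation}\label{eq:A}
(y^{1/3}+3)^3+1+DK\le\frac{y}{1-\eta}\qquad\text{for all }y\ge A.
\end{equation}
Let $C\ge A$ be sufficiently large in terms of $d$, $\eta$, $K$, and $A$.

Since $\Delta\ge A$, there is an integer $h\ge0$ such that
$y=\Delta/2^h$ satisfies $A\le y<2A$. Put
\[
\Lambda=\bigl\lceil(y^{1/3}+3)^3\bigr\rceil,\qquad
w=\lfloor n/2^h\rfloor.
\]
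The integer $\Lambda$ is bounded in terms of $A$, while
$n/2^h=ny/\Delta\ge CA$. Our choice of $C$ therefore ensures that
$w\ge w_0(d,\Lambda,K,\eta)$ and $w\ge(1-\eta)n/2^h$. By
Lemma~\ref{lem:split}, $G$ has a cyclic partition of width $\Lambda$ with
all parts of size between $w$ and $2w$.

By~\eqref{eq:r} and~\eqref{eq:A}, we have
$Dr\le\Lambda+DK\le y/(1-\eta)$. Theorem~\ref{thm:bounded} now gives an
$(m',d)$-ordering with
\[
m'=(1-\eta)\,\frac{K-1}{K+1}\cdot\frac wr
\ge(1-\eta)^4\,\frac{Dn}{2^hy}
\ge(1-\eps)\frac{Dn}{\Delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Apply Theorem~\ref{thm:bounded} to the partition with one part, taking
$\Lambda=\Delta$, $w=n$, and $K=\lceil\sqrt{2x}\rceil+1$. Then
$r\le x+K$, and
\[
\frac{K+1}{K-1}\,r\le x+K+\frac{2x}{K-1}+\frac{2K}{K-1}
\le x+2\sqrt{2x}+6<x+3\sqrt x+6.
\]
The last inequality is strict, so the result follows when $\eta$ is small
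enough in terms of $x$ and $n\ge w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seymour}]
We may assume $\eps<1$. Let $C_1$ be the constant given by
Theorem~\ref{thm:main} for $d=0$ and $\eps$. Choose $C\ge2C_1/(1-\eps)$
such that $C\ge n_0(k)$ for every positive integer $k<C_1$. If $k<C_1$,
then Theorem~\ref{thm:KSS} applies to $H$.

Suppose $k\ge C_1$. The complement $G$ of $H$ has maximum degree at most
\[
\Delta=\frac{(1-\eps)n}{k+1}.
\]
Since $n\ge Ck$, we have $\Delta\ge(1-\eps)C/2\ge C_1$. Also,
$n/\Delta\ge k+1\ge C_1$. By Theorem~\ref{thm:main}, $G$ has an
$(m,0)$-ordering with $m=(1-\eps)n/\Delta=k+1$. Any two vertices at
distance at most $k$ in this cyclic ordering are nonadjacent in $G$, and
hence adjacent in $H$. Thus $H$ contains the $k$th power of a Hamilton
cycle.
\end{proof}

\end{document}
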